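\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{N}}
\newcommand{\D}{\mathcal D^{2,2}(\Rn)}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\begin{document}

\title{A short proof of positivity and uniqueness for radial solutions
to a biharmonic problem with Rellich potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\footnotesize
We give an elementary and self-contained proof of the theorem of Bhakta and
Musina on existence, positivity and uniqueness of the radial finite energy
solution to
$$
\Delta^2u=\lambda|x|^{-4}u+|x|^{-\beta}|u|^{q-2}u\quad\textrm{in $\Rn$.}
$$
Positivity is read off from one identity. Uniqueness comes from one comparison,
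between a solution and a constant multiple of another.

\bigskip
\noindent\textbf{Keywords:} biharmonic operator, Rellich potential,
homoclinic solutions, positivity, uniqueness.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35J30, 34C37, 35A02.
\end{abstract}

\section{Introduction}

This note is concerned with radially symmetric weak solutions to
\begin{equation}
\label{eq:problem}
\begin{cases}
\Delta^2u=\lambda|x|^{-4}u+|x|^{-\beta}|u|^{q-2}u&\textrm{in $\Rn$}\\
u\in\D~,\quad u\neq 0.
\end{cases}
\end{equation}
The standing hypotheses are
\begin{equation}
\label{eq:assumptions}
N\ge5~,\quad q>2~,\quad \beta=N-q\,\frac{N-4}{2}~,\quad\lambda<\gamma_N^2,
\end{equation}
where $\gamma_N=N(N-4)/4$ is the constant in the Rellich inequality
\begin{equation}
\label{eq:Rellich}
\int_{\Rn}|\Delta u|^2dx\ge\gamma_N^2\int_{\Rn}|x|^{-4}|u|^2dx
\quad\textrm{for $u\in\D$.}
\end{equation}

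The case $\lambda=0$ was studied by Caldiroli and Musina \cite{CM}, and the
general case by Bhakta and Musina \cite{BM}. The natural variational problem is
$$
S_q^{\rm rad}(\lambda):=\inf_{\substack{u\in\D\\ u=u(|x|),~u\neq0}}
\frac{\displaystyle\int_{\Rn}\left(|\Delta u|^2-\lambda|x|^{-4}|u|^2\right)dx}
{\displaystyle\left(\int_{\Rn}|x|^{-\beta}|u|^qdx\right)^{2/q}}~\!,
$$
and the first result of \cite{BM} reads as follows.

\begin{Theorem}
\label{T:existence}
Assume (\ref{eq:assumptions}). Then $S_q^{\rm rad}(\lambda)$ is achieved by a
radial solution to (\ref{eq:problem}).
\end{Theorem}

If $u$ is a solution, then so are the functions
\begin{equation}
\label{eq:dilation}
x\mapsto\pm\,\rho^{\frac{N-4}{2}}u(\rho x)~,\quad\rho>0.
\end{equation}
Our main goal is a simpler proof of the classification theorem in
\cite[Theorem 1.2]{BM}, which says that there are no other radial solutions.

\begin{Theorem}
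\label{T:unique}
Assume (\ref{eq:assumptions}) and $\lambda\ge-(N-2)^2$. Then, up to the
transforms (\ref{eq:dilation}), problem (\ref{eq:problem}) has exactly one
radial solution, and this solution is positive.
\end{Theorem}

No sign or minimality condition is imposed on the competing solutions, and $q$
may be supercritical. Positivity means that $u(x)>0$ for every $x\neq0$, see
Remark \ref{R:origin}.

Both theorems reduce to statements about the equation
\begin{equation}
\label{eq:ODE}
w''''-2Aw''+B^2w=|w|^{q-2}w\quad\textrm{on $\R$.}
\end{equation}
In \cite{BM} a linear lemma shows that solutions are symmetric about their
critical points, whence they are monotone on a half-line and of one sign.
Uniqueness, which is the harder part, is then quoted from the work of Amick and
Toland, for which see \cite{AT1}, \cite{AT2}. Frank and K\"onig
\cite[Section 2]{FK} later gave another proof, for $A>B$. It rests on two
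theorems by van den Berg \cite{vdB}: a bounded solution is determined by
$(w(0),w'(0))$, and bounded solutions are ordered in the $(w,w')$-plane by their
energy. From these they deduce that two positive homoclinics are symmetric,
monotone and ordered, and they conclude by an integral identity. The same
scheme, ordering followed by integration, is used for a related equation in
\cite[Section 4]{FGWW}.

The proof below needs none of these intermediate results. It has two steps, both
based on the vanishing of the Hamiltonian. First, the product
$p=w\,(Aw-w'')$ satisfies $-p''+4Ap\ge0$, so $w$ has no zeros. Second, given two
positive solutions, we multiply the lower one by a constant $t\ge1$, to make the
maxima agree. Then $w_1-tw_2$ solves a linear system in which coefficients,
forcing term and initial data are all nonnegative, and this is compatible with
decay only if $w_1=w_2$. Symmetry and monotonicity are by-products of uniqueness.

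The devices involved have precedents. Zero-energy and maximum principle
arguments for equations like (\ref{eq:ODE}) go back to \cite{AT1}, \cite{AT2}.
Forward propagation of signs, combined with the reflection $s\mapsto-s$, is used
in \cite{BCT}, \cite{vdB}, \cite[Lemma 2.1]{BM} and \cite[Appendix]{FK}.
Rescaling a solution to match another one at a point is classical for biharmonic
problems in a ball, see Dalmasso \cite{Da}. The closest result to our first step
is due to Musina and Sreenadh \cite[Theorem 2.6]{MS}. They show that the two
components of a homoclinic of a similar system have positive product, by a case
analysis of zeros and critical points and the Hopf lemma. Here a single identity
replaces that analysis. The existence argument is of a standard kind, and is
included to make the proof complete.

Equation (\ref{eq:ODE}) is treated in Section \ref{S:ODE}, and the two theorems
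are deduced in Section \ref{S:radial}. The results of \cite{BM} on non-radial
solutions are not discussed here.

\medskip
{\small
\noindent{\bf Notation}

The space $\D$ is the completion of $C_c^\infty(\Rn)$ in the norm
$\|\Delta u\|_{L^2}$, and $\omega_N$ is the measure of the unit sphere in $\Rn$.
We write $\R_+=(0,\infty)$, and $\|\cdot\|_r$ for the norm in $L^r(\R)$.
Integrals with no indicated domain are taken over $\R$.
}

\section{Homoclinics of the associated ODE}
\label{S:ODE}

Throughout this section $q>2$ and $A,B>0$. By a {\em homoclinic} we mean a weak
solution $w\in H^2(\R)\setminus\{0\}$ to (\ref{eq:ODE}). Such a $w$ is bounded,
so $|w|^{q-2}w\in L^2(\R)$, and the Fourier transform gives $w\in H^4(\R)$.
Hence $w,w',w'',w'''$ vanish at $\pm\infty$, and $w\in C^4(\R)$ by the equation.
Multiplying (\ref{eq:ODE}) by $w'$ and integrating, we get
\begin{equation}
\label{eq:energy}
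-w'w'''+\frac12|w''|^2+A|w'|^2-\frac{B^2}{2}w^2+\frac1q|w|^q=0
\quad\textrm{on $\R$.}
\end{equation}
We put $K=A^2-B^2$. The first lemma settles the question of the sign.

\begin{Lemma}
\label{L:sign}
If $A\ge B$, then a homoclinic has no zeros.
\end{Lemma}

\proof
In terms of $w$ and $v:=Aw-w''$, equations (\ref{eq:ODE}) and (\ref{eq:energy})
become
\begin{gather*}
w''=Aw-v~,\qquad v''=Av-Kw-|w|^{q-2}w~,\\
2w'v'=2Awv-v^2-Kw^2-\frac2q|w|^q.
\end{gather*}
Substituting in $(wv)''=w''v+2w'v'+wv''$, we obtain
\begin{equation}
\label{eq:identity}
-(wv)''+4A\,wv=2v^2+2Kw^2+\Big(1+\frac2q\Big)|w|^q.
\end{equation}
The right hand side is bounded, nonnegative and not identically zero. Being
bounded, $wv$ is its convolution with the Green function
$e^{-2\sqrt A|s|}/(4\sqrt A)$. Thus $wv>0$ on $\R$.
\QED

The second lemma is the heart of the proof.

\begin{Lemma}
\label{L:unique}
Let $A\ge B$. If $w_1,w_2$ are positive homoclinics and both have a local
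maximum at $0$, then $w_1=w_2$.
\end{Lemma}

\proof
We may assume that $t:=w_1(0)/w_2(0)\ge1$. The function
$$
\eta:=w_1-tw_2
$$
satisfies $\eta(0)=\eta'(0)=0$. Since $w_i'(0)=0$ and $w_i''(0)\le0$, from
(\ref{eq:energy}) we get
$$
\frac{w_i''(0)}{w_i(0)}=-\sqrt{B^2-\frac2q\,w_i(0)^{q-2}}~\!.
$$
The right hand side increases with $w_i(0)$, and therefore
$$
\eta''(0)=w_1(0)\left(\frac{w_1''(0)}{w_1(0)}-\frac{w_2''(0)}{w_2(0)}\right)\ge0.
$$
After replacing $s$ by $-s$ in both solutions if necessary, we also have
$\eta'''(0)\ge0$.

Next, put $\zeta:=\eta''-A\eta$. By (\ref{eq:ODE}),
\begin{equation}
\label{eq:zeta}
\zeta''-A\zeta=K\eta+w_1^{q-1}-tw_2^{q-1}=c\,\eta+h,
\end{equation}
where the functions
$$
c:=K+(q-1)\int_0^1(tw_2+\theta\eta)^{q-2}d\theta~,\qquad
h:=(t^{q-1}-t)\,w_2^{q-1}
$$
are continuous and nonnegative. Thus $X=(\eta,\eta',\zeta,\zeta')^T$ solves
$$
X'=\begin{pmatrix}0&1&0&0\\A&0&1&0\\0&0&0&1\\c&0&A&0\end{pmatrix}X
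+\begin{pmatrix}0\\0\\0\\h\end{pmatrix},\qquad
X(0)=\begin{pmatrix}0\\0\\\eta''(0)\\\eta'''(0)\end{pmatrix}.
$$
Every entry in the data of this linear Cauchy problem is nonnegative. Hence the
Picard iterates starting from $X(0)$ have nonnegative components on $\R_+$, and
so does their limit $X$. In particular $\eta'\ge0$ on $\R_+$. But $\eta$
vanishes at $0$ and at infinity, so $\eta\equiv0$ on $\R_+$.

Now (\ref{eq:zeta}) gives $h\equiv0$ on $\R_+$, that is, $t=1$. Thus $w_1=w_2$
on $\R_+$, and then on $\R$ by uniqueness in the Cauchy problem for
(\ref{eq:ODE}).
\QED

We can now prove the one-dimensional form of our theorems, which is Theorem 2.2
in \cite{BM}. We endow $H^2(\R)$ with the scalar product
$$
\langle w,\varphi\rangle=\int\left(w''\varphi''+2Aw'\varphi'+B^2w\varphi\right)ds.
$$
The corresponding norm $\|\cdot\|$ is equivalent to the usual one, so that
$$
I:=\inf_{w\in H^2(\R),~w\neq0}\frac{\|w\|^2}{\|w\|_q^2}>0.
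$$

\begin{Theorem}
\label{T:ODE}
Let $q>2$ and $A,B>0$.
\begin{description}
\item$(i)$ There is a homoclinic that achieves $I$.
\item$(ii)$ If $A\ge B$, then the homoclinics are precisely the functions
$\pm W(\cdot-s_0)$, $s_0\in\R$, for one function $W$, which is positive, even and
strictly decreasing on $\R_+$.
\end{description}
\end{Theorem}

\proof
$(i)$ Take $w_n$ with $\|w_n\|_q=1$ and $\|w_n\|^2\to I$, translated so that
$|w_n(0)|=\|w_n\|_\infty$. A subsequence converges weakly in $H^2(\R)$ and
locally uniformly to some $w$. Since
$$
1=\int|w_n|^qds\le|w_n(0)|^{q-2}\,\|w_n\|_2^2
$$
and $\|w_n\|_2$ is bounded, we have $w(0)\neq0$. For $\varphi\in C_c^\infty(\R)$
and $\tau\in\R$, let $n\to\infty$ in the inequality
$\|w_n+\tau\varphi\|^2\ge I\|w_n+\tau\varphi\|_q^2$. As
$|w_n+\tau\varphi|^q-|w_n|^q$ vanishes off the support of $\varphi$, the result is
$$
I+2\tau\langle w,\varphi\rangle+\tau^2\|\varphi\|^2\ge
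I\left(1+\int\left(|w+\tau\varphi|^q-|w|^q\right)ds\right)^{2/q}.
$$
The two sides agree at $\tau=0$, hence so do their derivatives:
$$
\langle w,\varphi\rangle=I\int|w|^{q-2}w\varphi\,ds.
$$
By density this holds for any $\varphi\in H^2(\R)$, and $I^{1/(q-2)}w$ is a
homoclinic. Taking $\varphi=w$, and noting that $\|w\|_q\le1$ by Fatou's lemma,
we get $\|w\|^2=I\|w\|_q^q\le I\|w\|_q^2$. Thus $w$ and its nonzero multiples
achieve $I$.

\medskip
$(ii)$ By Lemma \ref{L:sign}, after a change of sign and a translation any
homoclinic is positive and attains its maximum at $0$. By $(i)$ and Lemma
\ref{L:unique} there is exactly one such function $W$. It is even, because
$s\mapsto W(-s)$ has the same properties.

If $s_0$ is a local maximum point of $W$, then $W(\cdot+s_0)=W$ by Lemma
\ref{L:unique}, and $s_0=0$ because $W$ decays. Finally, if $W(s_1)\le W(s_2)$
for some $0\le s_1<s_2$, then the maximum of $W$ over $[s_1,\infty)$ is attained
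at some $s_0>s_1$, which we have just excluded. Hence $W$ is strictly decreasing
on $\R_+$.
\QED

\section{Radial solutions}
\label{S:radial}

As in \cite{CM} and \cite{BM}, we pass from a radial function $u$ to its
Emden-Fowler transform $w=Tu$, defined by
$$
u(x)=|x|^{-\frac{N-4}{2}}w(s)~,\quad s=-\log|x|.
$$
We apply Section \ref{S:ODE} with
$$
A=\gamma_N+2~,\quad B=\sqrt{\gamma_N^2-\lambda}~\!.
$$
For radial $u\in C_c^\infty(\Rn\setminus\{0\})$ one computes
$\Delta u=|x|^{-N/2}(w''-2w'-\gamma_Nw)$. An integration by parts and the choice
of $\beta$ then give
\begin{equation}
\label{eq:EF}
\int_{\Rn}\left(|\Delta u|^2-\lambda|x|^{-4}|u|^2\right)dx=\omega_N\|w\|^2~,\quad
\int_{\Rn}|x|^{-\beta}|u|^qdx=\omega_N\|w\|_q^q.
\end{equation}
These functions are dense in the radial subspace of $\D$, since cutting off a
test function in a ball of radius $\varepsilon$ about the origin produces an error
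$O(\varepsilon^{(N-4)/2})$ in norm. By (\ref{eq:Rellich}) and (\ref{eq:EF}), $T$
is therefore an isomorphism of that subspace onto $H^2(\R)$, and (\ref{eq:EF})
holds on all of it.

Let $u\in\D$ be radial. Then
$|x|^{-\beta}|u|^{q-2}=|x|^{-4}|w|^{q-2}\le C|x|^{-4}$. By (\ref{eq:Rellich}),
the left hand side of
\begin{multline*}
\int_{\Rn}\left(\Delta u\Delta\phi-\lambda|x|^{-4}u\phi
-|x|^{-\beta}|u|^{q-2}u\phi\right)dx\\
=\omega_N\left(\langle w,T\bar\phi\rangle-\int|w|^{q-2}w\,T\bar\phi\,ds\right)
\end{multline*}
is a continuous functional of $\phi\in\D$; here $\bar\phi$ is the spherical mean
of $\phi$. The equality holds because this functional is invariant under
rotations, so that $\phi$ can be replaced by $\bar\phi$, and then we can polarize
the first formula in (\ref{eq:EF}) and change variables. We conclude that
{\em $u$ solves (\ref{eq:problem}) if and only if $Tu$ is a homoclinic.}

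\bigskip
\noindent{\bf Proof of Theorem \ref{T:existence}.}
By (\ref{eq:EF}), a radial function $u$ achieves $S_q^{\rm rad}(\lambda)$ exactly
when $Tu$ achieves $I$. Take for $Tu$ the homoclinic in Theorem \ref{T:ODE} $(i)$.
\QED

\noindent{\bf Proof of Theorem \ref{T:unique}.}
We have $A^2-B^2=(N-2)^2+\lambda\ge0$, so Theorem \ref{T:ODE} $(ii)$ applies.
Writing $s_0=\log\rho$, we find that the radial solutions to (\ref{eq:problem})
are precisely
$$
\pm\,|x|^{-\frac{N-4}{2}}\,W(-\log|\rho x|)~,\quad\rho>0.
$$
These are the images under (\ref{eq:dilation}) of the positive function $T^{-1}W$.
\QED

\begin{Remark}
\label{R:origin}
Pointwise positivity cannot be required at the origin. Let $2<q<2N/(N-4)$ and
choose $\lambda$ so that $A/B=(q^2+4)/(4q)$. By \cite[Remark 2.3]{BM}, $W$ is then
an explicit power of a hyperbolic secant, decaying like $e^{-a|s|}$ with
$a^2=8A/(q^2+4)$. Since $a>(N-4)/2$, the solution $T^{-1}W$ tends to $0$ as
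$x\to0$.
\end{Remark}

\end{document}
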